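\documentclass[a4paper,oneside,10pt]{article}
\usepackage[a4paper,height=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Os}{\mathcal{O}_*}

\title{Supremum-norm convergence of partial-wave configuration interaction and the $1/L$ law for contact densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Rayleigh--Ritz eigenfunctions of an atom or molecule, computed with all one-particle orbitals of angular momentum at most $L$, converge in the supremum norm at the rate $1/L$. This holds for any number of electrons and positrons and for every eigenvalue below the essential spectrum, and the rate is in general sharp. Moreover, we determine the leading term of the error uniformly on configuration space, with a remainder of order $L^{-2}\log^3L$. As a consequence we prove the $1/L$ extrapolation law, with its conjectured constant, for the contact densities which govern positron annihilation rates and the two-electron Darwin term. The main tool is a norm, built from rotation-equivariant vector-valued functions, which dominates the supremum norm and in which every angular truncation is a contraction. We also compare the constant with published computations for helium.
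\end{abstract}

\section{Introduction}

In atomic structure theory, bound states are commonly computed by configuration interaction (CI), that is, by the Rayleigh--Ritz method with products of one-particle orbitals. If the radial basis is complete, the only remaining parameter is the largest angular momentum $L$ of the orbitals. Convergence in $L$ is slow, because eigenfunctions have cusps where two particles meet \citep{kato1957,fournais2005}, and computed values are routinely extrapolated to $L=\infty$.

For the energy, the error law of order $L^{-3}$ goes back to \citet{schwartz1962}. See \citet{hill1985} and \citet{goddard2009} for variational calculations on helium, and \citet{kutzelnigg1992} for perturbation theory. For many electrons and other bases, \citet{griebel2026} give approximation rates in $H^1$, and \citet{berry2026} bound the errors of energies and of smooth observables. The errors in these works are measured by quadratic forms or Hilbert space norms.

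Several quantities of physical interest, however, depend on the values of the wave function at the cusps. Positron annihilation rates and the two-electron Darwin term are multiples of the expectation of $\delta(x_i-x_j)$. Convergence of the energy does not control the expectation values of operators which are this singular, cf.~\citet{klahn1984}. For two particles with charges $q_i,q_j$ and contact density $\rho_{ij}$, the expected law is
\begin{equation}\label{eq:conj}
\jp{\delta(x_i-x_j)}_L-\jp{\delta(x_i-x_j)}\ \sim\ \frac{q_iq_j}{L+1}\int_{\R^3}|y|\,\rho_{ij}(y)\dx y .
\end{equation}
It stems from perturbative and formal asymptotic calculations for a single pair of particles \citep{ottschofski1997,gribakin2002,kutzelnigg2008}, see also \citet{halkier2000}. \citet[(11), (12)]{bromley2007} state the constant as a belief and test it for helium. The law matters in practice: for positronium hydride, $L=9$ recovers only $72\%$ of the annihilation rate, and the rest has to be extrapolated \citep{mitroy2006}. To our knowledge, neither \eqref{eq:conj} nor uniform convergence of the CI wave function has been proved, even for helium.

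The standard routes to the supremum norm fail here. For $N$ particles, the Sobolev embedding needs more than $3N/2$ derivatives, while eigenfunctions in general have fewer than $5/2$. The angular truncation has norm of order $L^{1/2}$ on the continuous functions on one sphere \citep{gronwall1914}, and hence of order $L^{N/2}$ for $N$ particles. Lipschitz continuity of the eigenfunction therefore only bounds its truncation error by $L^{N/2-1}$.

In this paper we avoid this loss. If a Hilbert space valued function on the sphere is equivariant under rotations, then its length is constant. Its supremum norm thus equals its normalized $L_2$-norm, and no truncation can increase it. We show that exact and approximate Coulomb eigenfunctions are superpositions of tensor contractions of such functions, one for each particle. This yields a norm in which the eigenvalue equation turns $L_2$-error bounds into uniform ones.

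We obtain uniform convergence at the rate $1/L$ for every $N$, together with the leading term of the error. The expansion remains valid where three or more particles collide, and it implies \eqref{eq:conj}. No regularity of the eigenfunction is assumed, the eigenvalue may be degenerate, and the nuclei need not lie at the centre of the expansion.

Section~\ref{sec:transfer} introduces the norm and the bound which passes from $L_2$ to it. The main results are stated in Section~\ref{sec:rates} and compared with numerical values in Section~\ref{sec:numerics}. Section~\ref{sec:proofs} contains their proofs, and two technical lemmas are proved in an appendix.

\section{From $L_2$-errors to errors in the supremum norm}\label{sec:transfer}

\subsection{Coulomb Hamiltonians and partial waves}

Consider $N$ particles of unit mass, with positions $x=(x_1,\ldots,x_N)\in\R^{3N}$ and charges $q_i\in\{-1,1\}$, and finitely many nuclei with charges $Z_\nu>0$ at distinct fixed points $a_\nu\in\R^3$. A \emph{bond} $b$ is either a pair of particles or a pair of a particle and a nucleus. Its reduced mass is $\mu_b=1/2$ in the first case and $\mu_b=1$ in the second. We write $y_b,y_b'$ for the positions of its two members, $r_b=|y_b-y_b'|$ for their distance, $\theta_b$ for the angle between $y_b$ and $y_b'$, and $\kappa_b$ for the product of the two charges. The Hamiltonian is
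\[
H=T+V,\qquad T=-\tfrac12\Delta,\qquad V=\sum_b\frac{\kappa_b}{r_b}.
\]
All functions are real, and $\|\cdot\|_2$ is the norm of $L_2=L_2(\R^{3N})$. Hardy's inequality gives $\|Vu\|_2\leq C\|\nabla u\|_2$, so that $H$ is self-adjoint on $H^2(\R^{3N})$ and bounded below.

Let $\Omega_{im}=(x_i\times\nabla_i)_m$ for $m=1,2,3$, and $\Lambda_i=-\sum_m\Omega_{im}^2$. Denote by $\pi_l^{(i)}$ the projection onto the spherical harmonics of degree $l$ in the variable $x_i$, on which $\Lambda_i=l(l+1)$. For $L\geq1$ set
\begin{equation}\label{eq:proj}
p_i=\sum_{l\leq L}\pi_l^{(i)},\qquad \Pi_L=p_1\cdots p_N,\qquad Q_L=1-\Pi_L=\sum_{i=1}^N(1-p_i)\,p_1\cdots p_{i-1}.
\end{equation}
These projections commute with $T$ and with multiplication by functions of the radii $|x_1|,\ldots,|x_N|$. They are defined by integrals over spheres, so they also act on locally bounded functions.

We put $\jp y=(1+|y|^2)^{1/2}$ and use the weight $w(x)=\prod_i\jp{x_i}$. Constants in $\lesssim$ and $\mc O$ may depend on the system, on the eigenvalue $E$ fixed below, on the exponent $k$ of the weight and on orders of derivatives. They do not depend on cutoffs, on the parameters $s,t$, on $x$, or on the choice of normalized eigenfunctions, unless stated otherwise.

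\subsection{A norm in which angular truncation is a contraction}

A \emph{field} is a bounded Borel map $F$ from $\R^3\setminus\{0\}$ into a real separable Hilbert space $\mc H$ such that
\[
F(Oy)=U(O)F(y),\qquad O\in SO(3),\ y\neq0,
\]
for some orthogonal representation $U$ of $SO(3)$ on $\mc H$. We set $\|F\|_{(k)}=\sup_y\jp y^k|F(y)|$. The next lemma is a form of the expansion of positive definite functions on spheres due to \citet{schoenberg1942}.

\begin{lemma}\label{lem:field}
Let $F$ be a field and $F_l$ its component of degree $l$. For every $y\neq0$, the vectors $F_l(y)$ are pairwise orthogonal and sum to $F(y)$. The vectors $\Omega F_l(y)=(y\times\nabla)F_l(y)\in\mc H\otimes\R^3$ are pairwise orthogonal as well, and $|\Omega F_l(y)|^2=l(l+1)|F_l(y)|^2$.
\end{lemma}

\begin{proof}
The $F_l$ are equivariant for $U(O)$, and the $\Omega F_l$ for $U(O)\otimes O$. Hence $\jp{F_l,F_{l'}}$, $\jp{\Omega F_l,\Omega F_{l'}}$ and $|F-\sum_{l\leq n}F_l|^2$ are constant on each sphere about the origin. They equal their averages over the sphere, and for the averages the assertions are standard.
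\end{proof}

Take real separable Hilbert spaces $\mc H_{ij}=\mc H_{ji}$, $0\leq i<j\leq N$, and let $\mc H_i=\bigotimes_{j\neq i}\mc H_{ij}$. For $v_i\in\mc H_i$ define the number $[v_0,\ldots,v_N]$ by expanding in orthonormal bases of the $\mc H_{ij}$, multiplying the coefficients of the $v_i$, and summing over all indices. Each index occurs in exactly two factors. By the Cauchy--Schwarz inequality, summing two tensors over their common indices gives a tensor whose norm is at most the product of their norms. Iterating,
\begin{equation}\label{eq:finner}
\big|[v_0,\ldots,v_N]\big|\leq|v_0|\cdots|v_N|,
\end{equation}
which is a case of the inequality of \citet{finner1992}. A \emph{network} is a function
\[
f(x)=[v,F_1(x_1),\ldots,F_N(x_N)],
\]
where $v\in\mc H_0$ and $F_i$ is a field with values in $\mc H_i$. No relation between the representations of different fields is required. The \emph{$k$-cost} of this expression is $|v|\prod_i\|F_i\|_{(k)}$.

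By taking tensor products, the product of a network of $0$-cost $c$ and one of $k$-cost $c'$ is a network of $k$-cost at most $cc'$. We need two examples. In both, spaces which are not mentioned are $\R$, and fields which are not mentioned equal $1$. A factor evaluated at a nucleus is included in $v$, and so is a unit vector which selects a Cartesian component.
\begin{itemize}
\item If $b$ does not contain a nucleus at the origin, the Legendre polynomial $P_l(\cos\theta_b)$ is a network of $0$-cost $1$, by the addition theorem for spherical harmonics.
\item For $s>0$, the field $\Phi_s(y)=(4s^2/\pi)^{3/4}\exp(-2s^2|y-\cdot|^2)\in L_2(\R^3)$ satisfies
\[
G_s^b:=\exp(-s^2r_b^2)=\jp{\Phi_s(y_b),\Phi_s(y_b')},\qquad |\Phi_s|=1,\qquad|\nabla\Phi_s|=\sqrt6\,s .
\]
Thus $G^b_s$ has $0$-cost $1$, and its first partial derivatives have $0$-cost at most $\sqrt6\,s$.
\end{itemize}

For an integer $k\geq2$, let $B_k$ be the closed convex hull in $L_2$ of the networks of $k$-cost at most $1$, and set
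\[
\tn f_k=\inf\{c>0\mid f\in cB_k\}\in[0,\infty].
\]
From \eqref{eq:finner} and $w^{-2}\in L_2$ we get
\begin{equation}\label{eq:dominate}
|f|\leq\tn f_k\,w^{-k}\quad\text{a.e.},\qquad\|f\|_2\lesssim\tn f_k\leq\tn f_{k+1}.
\end{equation}
Since $B_k$ is closed, convex and symmetric, the triangle inequality for $\tn\cdot_k$ holds for all series and Bochner integrals which converge in $L_2$. For the same reason, a bound in these norms for an $L_2$-bounded linear operator need only be checked on networks. By \eqref{eq:dominate} and dominated convergence, this also applies to multiplication by a coordinate, as a map from $B_{k+1}$ to $B_k$.

\begin{lemma}\label{lem:algebra}
Let $k\geq2$.
\begin{enumerate}
\item[(i)] If $g$ is a network of $0$-cost $c$, then $\tn{gf}_k\leq c\tn f_k$. Further, $\tn{x_{im}f}_k\leq\tn f_{k+1}$.
\item[(ii)] If $|\beta_l|\leq1$ for all $l$, then $\tn{\sum_l\beta_l\pi_l^{(i)}f}_k\leq\tn f_k$. In particular, $\tn{\Pi_Lf}_k\leq\tn f_k$.
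\item[(iii)] $\tn{\Omega_{im}\Lambda_i^{-1}(1-p_i)f}_k\leq(L+1)^{-1}\tn f_k$.
\item[(iv)] $\tn{Q_Lf}_k\lesssim L^{-2}\max_{1\leq|\alpha|\leq2}\tn{\partial^\alpha f}_{k+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (i) is the product rule for networks. For the second, replace $F_i(y)$ by $F_i(y)\otimes y$. The operators in (ii) and (iii) act on the field $F=F_i$ only. They replace it by $\sum_l\beta_lF_l$ and by $\sum_{l>L}\Omega F_l/(l(l+1))$, respectively, so the bounds follow from Lemma~\ref{lem:field}. For (iv), use \eqref{eq:proj} and write $1-p_i=\Lambda_i^{-1}(1-p_i)\Lambda_i$. The operator $\Lambda_i$ involves derivatives of orders one and two, with polynomial coefficients of degree at most two. Now apply (ii) and (i).
\end{proof}

\subsection{Smoothing and an upper bound in supremum norm}

Let $S_t=e^{-t(T+1)}$ and $R=(T+1)^{-1}=\int_0^\infty S_t\dx t$. By Hardy's inequality and duality, $S_tV$ and $RV$ extend to bounded operators on $L_2$.

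\begin{lemma}\label{lem:smooth}
For $k\geq2$, $s,t>0$, every bond $b$ and every multi-index $\alpha$,
\begin{align}
\tn{\partial^\alpha S_tf}_k&\lesssim t^{-|\alpha|/2}\,e^{-t/2}\,\tn f_k,\label{eq:sm1}\\
\tn{S_t(G_s^bf)}_k&\lesssim(1+s^2t)^{-3/2}\,e^{-t/2}\,\tn f_k,\label{eq:sm2}\\
\tn{S_tf}_k&\lesssim t^{-3N/4}\,e^{-t/2}\,\|w^kf\|_2,\label{eq:sm3}\\
\|w^kS_tVf\|_2&\lesssim t^{-1/2}\,e^{-t/2}\,\|w^kf\|_2.\label{eq:sm4}
\end{align}
The last bound also holds for $k=0$.
\end{lemma}

The proof is given in Appendix~\ref{sec:appendix}. We shall use the elementary identities
\begin{equation}\label{eq:gauss}
\frac1{r_b}=\frac2{\sqrt\pi}\int_0^\infty G_s^b\dx s,\qquad r_b=\frac1{\sqrt\pi}\int_0^\infty(1-G_s^b)\,\frac{\mathrm{d}s}{s^2}.
\end{equation}
If $\tn f_k<\infty$, then $\|G_s^bf\|_2\lesssim(1+s)^{-3/2}\tn f_k$ by \eqref{eq:dominate}. The first integral, multiplied by $f$, therefore converges in $L_2$. Integrating \eqref{eq:sm2} over $s$ or over $t$ gives
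\begin{equation}\label{eq:SV}
\tn{S_tVf}_k\lesssim t^{-1/2}e^{-t/2}\,\tn f_k,\qquad\tn{R(G_s^bf)}_k\lesssim(1+s^2)^{-1}\,\tn f_k.
\end{equation}

\begin{proposition}\label{prop:transfer}
Let $k\geq2$, let $\lambda$ range over a bounded subset of $\R$, and let $\Pi$ be $\Pi_L$ or the identity. If $w^ku\in L_2$ and $u=\Pi R(\lambda+1-V)u+f$, then
\[
\tn u_k\leq2\,\tn f_k+C\,\|w^ku\|_2,
\]
where $C$ does not depend on $L$, $\lambda$, $u$ or $f$.
\end{proposition}

\begin{proof}
Write $\Pi R(\lambda+1-V)=A+A'$, where $A$ and $A'$ are the integrals of $\Pi S_t(\lambda+1-V)$ over $t\leq t_0$ and over $t>t_0$. By \eqref{eq:sm4}, \eqref{eq:SV} and Lemma~\ref{lem:algebra} (ii), we can fix $t_0>0$ independently of $L$ such that $A$ has norm at most $1/2$ for both $\|\cdot\|_2$ and $\tn\cdot_k$. Splitting $S_t=S_{t/2}S_{t/2}$ and using \eqref{eq:sm3} and \eqref{eq:sm4}, we get $\tn{A'u}_k\lesssim\|w^ku\|_2$. Now $u=\sum_{n\geq0}A^n(A'u+f)$ in $L_2$, and the triangle inequality gives the claim.
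\end{proof}

\begin{remark}[Related techniques]
Bounds from $L_2$ to $L_\infty$ for Schr\"odinger semigroups are classical \citep{simon1982}. They rely on positivity of the heat kernel, which is lost upon inserting $\Pi_L$. For integral operators with continuous kernels, \citet{holzmann2026} pass from $L_2$-errors to uniform errors of eigenfunctions through the eigenvalue equation and a mixed operator norm. The operator $A'$ is treated in that way. Summing a Neumann series in two norms at once follows \citet{yserentant2025}, who shows that Coulomb eigenfunctions have integrable Fourier transforms. The $L_1$-norm of the Fourier transform cannot replace $\tn\cdot_k$. Indeed, $\Pi_L$ commutes with the Fourier transform, so its operator norm there is again of order $L^{N/2}$.
\end{remark}

\section{Sharp rates for wave functions and contact densities}\label{sec:rates}

\subsection{The Ritz approximation}

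Divide the particles into groups of equal charge, for example by species and spin component. Let $\mathfrak h\subseteq L_2$ consist of the functions which are antisymmetric within each group. Groups of size one are allowed. Both $H$ and $\Pi_L$ preserve this symmetry. The CI approximation with complete radial basis is the eigenvalue problem for $H_L=\Pi_LH\Pi_L$ on $\Pi_L\mathfrak h$.

\begin{assumption}\label{ass}
$E$ is an eigenvalue of $H$ on $\mathfrak h$ below the essential spectrum, at distance $\vartheta>0$ from the rest of the spectrum. Further, $\psi_L$ is a normalized eigenfunction of $H_L$ with eigenvalue $E_L$, and $|E_L-E|\leq\vartheta/2$.
\end{assumption}

Since $\Pi_L\to1$ strongly in $H^1$, the min-max principle shows that for large $L$ such eigenvalues $E_L$ exist, and that their total multiplicity is that of $E$. Let $\mc E$ be the orthogonal projection onto the eigenspace of $E$ in $\mathfrak h$. We compare $\psi_L$ with the nearest normalized exact eigenfunction,
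\[
\psi=\mc E\psi_L/\|\mc E\psi_L\|_2 .
\]
If $E$ is simple, we choose the signs of the $\psi_L$ so that $\psi$ does not depend on $L$. The next lemma, proved in Appendix~\ref{sec:appendix}, contains all that we need from the $L_2$-theory.

\begin{lemma}\label{lem:L2}
Under Assumption~\ref{ass} there is $L_0\geq4$ such that for $L\geq L_0$ we have $\mc E\psi_L\neq0$ and, for every $k$,
\[
\|w^k\psi\|_2+\|w^k\psi_L\|_2\lesssim1,\qquad|E_L-E|+\|w^k(\psi_L-\Pi_L\psi)\|_2\lesssim L^{-2}.
\]
\end{lemma}

\subsection{The error of the wave function}

For $y,y'\in\R^3$ let $\theta$ be the angle between them, $r_>=\max(|y|,|y'|)$ and $\tau=\min(|y|,|y'|)/r_>$. The classical Legendre expansion of the distance is
\begin{equation}\label{eq:cl}
|y-y'|=-\sum_{l\geq0}c_l\,P_l(\cos\theta),\qquad c_l=r_>\,\tau^l\Big(\frac1{2l-1}-\frac{\tau^2}{2l+3}\Big).
\end{equation}
For $l\geq1$ the coefficient $c_l$ increases in $\tau\in[0,1]$, so $0\leq c_l\leq4r_>/((2l-1)(2l+3))$. Truncating \eqref{eq:cl} at degree $L$ adds to $|y-y'|$ the continuous function
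\[
\eta_L(y,y')=\sum_{l>L}c_l\,P_l(\cos\theta),
\]
which is zero if $y=0$ or $y'=0$. Summing the telescoping series, and using orthogonality on the sphere, we find
\begin{gather}
|\eta_L(y,y')|\leq r_>\Big(\frac1{2L+1}+\frac1{2L+3}\Big),\qquad\eta_L(y,y)=|y|\Big(\frac1{2L+1}+\frac1{2L+3}\Big),\label{eq:eta1}\\
\int_{S^2}\eta_L(y,r\omega)^2\dx\omega=4\pi\sum_{l>L}\frac{c_l^2}{2l+1}\lesssim\frac{(|y|+r)^2}{L^4}.\label{eq:eta2}
\end{gather}

\begin{theorem}[Uniform error expansion]\label{th:main}
Suppose that Assumption~\ref{ass} holds and $L\geq L_0$. Then $\psi$ and $\psi_L$ are continuous, and for every $k$ and all $x\in\R^{3N}$,
\begin{align}
|\psi_L(x)-\psi(x)|&\lesssim L^{-1}\,w(x)^{-k},\label{eq:rate}\\
\Big|\psi_L(x)-\psi(x)\Big(1+\sum_b\mu_b\kappa_b\,\eta_L(y_b,y_b')\Big)\Big|&\lesssim\frac{\log^3L}{L^2}\,w(x)^{-k}.\label{eq:expansion}
\end{align}
\end{theorem}

The proof is given in Section~\ref{sec:proofmain}. The numbers $\mu_b\kappa_b$ are the coefficients in Kato's cusp conditions. Thus, to leading order, the error is $\psi$ times the truncation error of the explicit function $\sum_b\mu_b\kappa_br_b$.

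\begin{remark}[Optimality]
For fixed $y\neq y'$ we have $\eta_L(y,y')=\mc O(L^{-2})$, with a constant depending on $y,y'$. This is clear if $\tau<1$. If $\tau=1$ it follows by summation by parts, because the partial sums of $\sum_lP_l(\cos\theta)$ are bounded for fixed $\theta\in(0,\pi]$. Hence the error is $\mc O(L^{-2}\log^3L)$ at every configuration without collisions.

Now let $E$ be simple, and suppose that at $x$ exactly one bond $b$ has $y_b=y_b'=y$. Then
\[
\lim_{L\to\infty}L\,\big(\psi_L(x)-\psi(x)\big)=\mu_b\kappa_b\,|y|\,\psi(x).
\]
Therefore $\|\psi_L-\psi\|_\infty$ has exact order $1/L$ whenever $\psi$ does not vanish identically on $\{r_b=0\}$ for some bond $b$ without a nucleus at the origin. The positive ground state of helium is an example.
\end{remark}

\begin{remark}[Shape of the error near a collision]
Let $y\neq0$, and split $\xi\in\R^3$ into its components $\xi_\parallel$ and $\xi_\perp$ parallel and orthogonal to $y$. By \eqref{eq:cl}, the Mehler--Heine formula and dominated convergence,
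\[
\frac L{|y|}\,\eta_L\Big(y,\,y+\frac{|y|}L\,\xi\Big)\ \to\ \int_1^\infty\big(1+u|\xi_\parallel|\big)\,e^{-u|\xi_\parallel|}\,J_0(u|\xi_\perp|)\,\frac{\mathrm{d}u}{u^2},
\]
where $J_0$ is the Bessel function. On the scale $|y|/L$, the error thus has the same profile for all systems.
\end{remark}

\subsection{Contact densities}

For particles $i\neq j$ define the contact density and the one-particle density by
\[
\rho_{ij}(y)=\int\psi(x)^2\big|_{x_i=x_j=y}\prod_{n\neq i,j}\mathrm{d}x_n,\qquad\rho_i(y)=\int\psi(x)^2\big|_{x_i=y}\prod_{n\neq i}\mathrm{d}x_n .
\]
Define $\rho^L_{ij}$ and $\rho_i^L$ in the same way from $\psi_L$. Then $\jp{\delta(x_i-x_j)}=\int\rho_{ij}$ and $\jp{\delta(x_i-x_j)}_L=\int\rho^L_{ij}$.

\begin{theorem}[The $1/L$ law]\label{th:contact}
Suppose that Assumption~\ref{ass} holds and $L\geq L_0$.
\begin{enumerate}
\item[(i)] For $i\neq j$,
\[
\int_{\R^3}\Big|\rho_{ij}^L(y)-\Big(1+\frac{q_iq_j\,|y|}{L+1}\Big)\rho_{ij}(y)\Big|\dx y\lesssim\frac{\log^3L}{L^2}.
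\]
If the only nucleus is at the origin, the integrand is $\mc O(\jp y^{-k}L^{-2}\log^3L)$ for every $k$. In all cases,
\begin{equation}\label{eq:law}
\jp{\delta(x_i-x_j)}_L=\jp{\delta(x_i-x_j)}+\frac{q_iq_j}{L+1}\int_{\R^3}|y|\,\rho_{ij}(y)\dx y+\mc O\Big(\frac{\log^3L}{L^2}\Big).
\end{equation}
\item[(ii)] At each nucleus,
\[
\rho_i^L(a_\nu)=\Big(1+\frac{2q_iZ_\nu\,|a_\nu|}{L+1}\Big)\rho_i(a_\nu)+\mc O\Big(\frac{\log^3L}{L^2}\Big).
\]
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proofcontact}.

\begin{remark}[Extrapolation from a single calculation]
By \eqref{eq:rate}, the correction terms may be evaluated with $\psi_L$ in place of $\psi$. Hence
\[
\psi_L\Big(1-\sum_b\mu_b\kappa_b\,\eta_L(y_b,y_b')\Big)\qquad\text{and}\qquad\int\Big(1-\frac{q_iq_j|y|}{L+1}\Big)\rho_{ij}^L(y)\dx y
\]
approximate $\psi$ uniformly and $\jp{\delta(x_i-x_j)}$, respectively, with error $\mc O(L^{-2}\log^3L)$. No parameter has to be fitted.
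\end{remark}

\begin{remark}[Relation to \citet{gribakin2002} and \citet{bromley2007}]
These authors write the law for the increments from $L-1$ to $L$, as $A_\delta\,(L+1/2)^{-2}$, and sum it in order to extrapolate. Formula \eqref{eq:law} is this summed form, with $A_\delta=-q_iq_j\int|y|\rho_{ij}(y)\dx y$. For simple $E$ it also gives the law for the sum of any $M$ consecutive increments beyond $L$, provided that $M/\log^3L\to\infty$. Our remainder is too large to resolve a single increment. We also do not treat the additional error caused by a finite radial basis.
\end{remark}

\section{Numerical illustration}\label{sec:numerics}

For the ground state of helium, \citet{bromley2007} report $\jp\delta=0.106345371$ and $\int|y|\rho_{12}(y)\dx y=0.04287$, both obtained independently of the CI calculation. Table~\ref{tab} lists their CI values, extrapolated to a complete radial basis, together with the rescaled errors. By \eqref{eq:law} the last row tends to $\int|y|\rho_{12}$. At $L=12$ the two differ by less than $0.1\%$.

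\begin{table}[h]
\centering\small
\begin{tabular}{lcccccc}
\toprule
$L$&1&2&4&6&8&12\\
\midrule
$\jp\delta_L$&0.128451&0.120846&0.114973&0.112491&0.111119&0.109645\\
$(L+1)(\jp\delta_L-\jp\delta)$&0.04421&0.04350&0.04314&0.04302&0.04296&0.04290\\
\bottomrule
\end{tabular}
\caption{Helium ground state. The values $\jp\delta_L$ are from \citet[Table II]{bromley2007}.}\label{tab}
\end{table}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proofmain}

We write $f=\Os(c)$ if $\tn f_k\lesssim c$ for every $k\geq2$. The eigenvalue equations read
\begin{equation}\label{eq:eigen}
\psi=R(E+1-V)\psi,\qquad\psi_L=\Pi_LR(E_L+1-V)\psi_L .
\end{equation}
Proposition~\ref{prop:transfer} and Lemma~\ref{lem:L2} give $\psi=\Os(1)$ and $\psi_L=\Os(1)$. By \eqref{eq:SV},
\[
\psi_L-S_t\psi_L=\int_0^t\Pi_LS_{t'}(E_L+1-V)\psi_L\dx t'=\Os(t^{1/2}).
\]
So $\psi_L$ is a uniform limit of continuous functions, and the same holds for $\psi$. Bounds from \eqref{eq:dominate} hold almost everywhere, which suffices because both sides of \eqref{eq:rate} and \eqref{eq:expansion} are continuous.

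\medskip\noindent\textit{Step 1: Regularity of $\psi$.}
For $s\geq1$ let $\varphi_s=S_{1/s^2}\psi$. By \eqref{eq:eigen},
\[
\psi=\int_0^\infty\chi_t\dx t,\qquad\varphi_s=\int_{1/s^2}^\infty\chi_t\dx t,\qquad\text{where }\chi_t=S_t(E+1-V)\psi .
\]
Splitting $S_t=S_{t/2}S_{t/2}$ and using \eqref{eq:sm1} and \eqref{eq:SV} gives $\partial^\alpha\chi_t=\Os(t^{-(1+|\alpha|)/2}e^{-t/4})$. Hence $\varphi_s=\Os(1)$ and
\begin{equation}\label{eq:reg}
\psi-\varphi_s=\Os(s^{-1}),\quad s\,\partial_s\varphi_s=\Os(s^{-1}),\quad\nabla\varphi_s=\Os(1+\log s),\quad\nabla^2\varphi_s=\Os(s).
\end{equation}
Lemma~\ref{lem:algebra} (ii), (iv) and \eqref{eq:sm1} show that for every integer $K\geq1$,
\begin{equation}\label{eq:QS}
\tn{Q_KS_tf}_k\lesssim\min\big(1,(K^2t)^{-1}\big)\,e^{-t/4}\,\tn f_{k+2}.
\end{equation}
Thus $Q_K\chi_t=Q_KS_{t/2}\chi_{t/2}=\Os\big(t^{-1/2}\min(1,(K^2t)^{-1})\big)$. Integration over $t$ yields
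\begin{equation}\label{eq:tail}
Q_K\psi=\Os(K^{-1}),\qquad Q_K\varphi_s=\Os\big(\min(K^{-1},sK^{-2})\big).
\end{equation}

\medskip\noindent\textit{Step 2: The Ritz function is close to the projection.}
We show that
\begin{equation}\label{eq:super}
u:=\psi_L-\Pi_L\psi=\Os(L^{-2}\log L).
\end{equation}
Together with \eqref{eq:tail} this proves \eqref{eq:rate}. Subtracting the equations in \eqref{eq:eigen}, after applying $\Pi_L$ to the first, gives
\begin{equation}\label{eq:diff}
u=\Pi_LR(E_L+1-V)u+\Pi_LRVQ_L\psi+(E_L-E)\,\Pi_LR\psi .
\end{equation}
By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:L2}, it suffices to prove $RVQ_L\psi=\Os(L^{-2}\log L)$.

From \eqref{eq:proj}, \eqref{eq:tail} and Lemma~\ref{lem:algebra} (ii), (iii) we obtain
\[
Q_L\psi=\sum_{i,m}\Omega_{im}f_{im},\qquad f_{im}=-\Omega_{im}\Lambda_i^{-1}(1-p_i)\,p_1\cdots p_{i-1}\,Q_L\psi=\Os(L^{-2}).
\]
Fix $i$, $m$ and a bond $b$, and drop them from the notation. The vector field $\Omega$ commutes with $S_t$, and $G_s=G_{s'}^2$ for $s'=s/\sqrt2$. Hence
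\[
S_t(G_s\,\Omega f)=\Omega S_{t/2}\,S_{t/2}(G_sf)-2\,S_t\big(G_{s'}\,(\Omega G_{s'})f\big).
\]
By Lemma~\ref{lem:algebra} (i) we have $(\Omega G_{s'})f=\Os(sL^{-2})$. Therefore \eqref{eq:sm1} and \eqref{eq:sm2} give
\[
\tn{R(G_sQ_L\psi)}_k\lesssim L^{-2}\int_0^\infty(t^{-1/2}+s)(1+s^2t)^{-3/2}e^{-t/2}\dx t\lesssim\frac1{L^2(1+s)}.
\]
We use this for $s\leq L$. For $s>L$, \eqref{eq:SV} and \eqref{eq:tail} bound the same norm by a multiple of $s^{-2}L^{-1}$. Integrating over $s$ as in \eqref{eq:gauss} proves \eqref{eq:super}.

\medskip\noindent\textit{Step 3: Separating the cusps.}
Set $\sigma=L^2$ and
\[
\Theta=-\frac1{\sqrt\pi}\sum_b\mu_b\kappa_b\int_1^\sigma G_s^b\,\varphi_s\,\frac{\mathrm{d}s}{s^2}=\Os(1).
\]
In view of \eqref{eq:gauss}, this is a paraproduct in the sense of \citet{bony1981} of $\psi$ and $\sum_b\mu_b\kappa_br_b$. We claim that
\begin{equation}\label{eq:para}
Q_L(\psi-\Theta)=\Os(L^{-2}\log^3L).
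\end{equation}
A direct computation gives $\mu_b\,TG_s^b=s^2(3G_s^b+s\,\partial_sG_s^b)$. Further,
\[
T(G_s^b\varphi_s)=(TG_s^b)\varphi_s-\nabla G_s^b\cdot\nabla\varphi_s+G_s^b\,T\varphi_s,
\]
and by \eqref{eq:reg} the last two terms are $\Os(s(1+\log s))$. Consequently
\[
T\Theta=-\frac1{\sqrt\pi}\sum_b\kappa_b\int_1^\sigma(3G_s^b+s\,\partial_sG_s^b)\,\varphi_s\dx s+\Os(\log^2L).
\]
Integrating by parts in $s$ and using \eqref{eq:reg} again, we see that the integral equals
\[
\int_1^\sigma G_s^b\,(2\varphi_s-s\,\partial_s\varphi_s)\dx s+\sigma G_\sigma^b\varphi_\sigma-G_1^b\varphi_1=2\int_1^\sigma G_s^b\,\psi\dx s+\sigma G_\sigma^b\varphi_\sigma+\Os(\log L).
\]
On the other hand, $T\psi=E\psi-2\pi^{-1/2}\sum_b\kappa_b\int_0^\infty G_s^b\psi\dx s$. The integrals over $[1,\sigma]$ cancel in the difference, so that
\[
(T+1)(\psi-\Theta)=f_1+f_2,\qquad f_2=\frac1{\sqrt\pi}\sum_b\kappa_b\Big(\sigma G_\sigma^b\varphi_\sigma-2\int_\sigma^\infty G_s^b\,\psi\dx s\Big),
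\]
with $f_1=\Os(\log^2L)$. By \eqref{eq:SV} we have $Rf_2=\Os(\sigma^{-1})=\Os(L^{-2})$. Integrating \eqref{eq:QS} over $t$ gives $Q_LRf_1=\Os(L^{-2}\log^3L)$. This proves \eqref{eq:para}.

\medskip\noindent\textit{Step 4: Truncating the cusps.}
Fix a bond $b$, drop it from the notation, and write $r=|y_b|$, $r'=|y_b'|$. We show that for every $k\geq2$,
\begin{equation}\label{eq:step4}
\Big|\frac1{\sqrt\pi}\int_1^\sigma Q_L(G_s\varphi_s)\,\frac{\mathrm{d}s}{s^2}-\psi\,\eta_L(y_b,y_b')\Big|\lesssim\frac{\log L}{L^2}\,w^{1-k}.
\end{equation}
Expand
\[
G_s=e^{-s^2(r^2+r'^2)}\,e^{2s^2rr'\cos\theta}=\sum_{l\geq0}g_l(s)\,P_l(\cos\theta).
\]
The coefficients $g_l(s)$ depend on $x$ only through the radii. They are non-negative, because all powers of $\cos\theta$ have non-negative Legendre coefficients. For a nucleus at the origin only $l=0$ occurs. Evaluating the series and its derivative in $\cos\theta$ at $\cos\theta=1$ gives $\sum_lg_l\leq1$ and $\sum_ll(l+1)g_l\leq4s^2rr'\lesssim s^2w$. Since $\Pi_LG_s=\sum_{l\leq L}g_lP_l(\cos\theta)$, we obtain
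\begin{equation}\label{eq:QG}
|\Pi_LG_s|\leq1,\qquad|Q_LG_s|\lesssim\min(1,\,s^2L^{-2}w).
\end{equation}
Comparing Legendre coefficients in \eqref{eq:gauss} and \eqref{eq:cl} shows that, for $l\geq1$,
\begin{equation}\label{eq:gl}
\frac1{\sqrt\pi}\int_0^\infty g_l(s)\,\frac{\mathrm{d}s}{s^2}=c_l\lesssim\frac w{l^2},\qquad\text{and hence}\qquad\frac1{\sqrt\pi}\int_0^\infty Q_LG_s\,\frac{\mathrm{d}s}{s^2}=\eta_L(y_b,y_b').
\end{equation}

Introduce the commutator $\mc C_s(f)=\Pi_L(G_sf)-f\,\Pi_LG_s$. Then
\[
Q_L(G_s\varphi_s)=\psi\,Q_LG_s+(\varphi_s-\psi)\,Q_LG_s-\mc C_s(\varphi_s).
\]
We integrate each term against $\pi^{-1/2}s^{-2}\dx s$ over $[1,\sigma]$. By \eqref{eq:QG} and \eqref{eq:gl}, the first gives $\psi\,\eta_L+\mc O(L^{-2}w^{1-k})$, where the error comes from the ranges $s<1$ and $s>\sigma$. By \eqref{eq:reg} and \eqref{eq:QG}, the second gives $\mc O(L^{-2}w^{1-k}\log L)$.

For the third term, let $K_*$ be the power of two with $L/4<K_*\leq L/2$, and decompose
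\[
\varphi_s=\sum_{K=1,2,4,\ldots,K_*}\varphi_{s,K}+Q_{K_*}\varphi_s,\qquad\varphi_{s,1}=\Pi_1\varphi_s,\qquad\varphi_{s,K}=(\Pi_K-\Pi_{K/2})\varphi_s\quad(K\geq2).
\]
Lemma~\ref{lem:algebra} and \eqref{eq:QG} give $|\mc C_s(f)|\leq2\tn f_k\,w^{-k}$ for all $f$. Thus, by \eqref{eq:tail},
\[
\int_1^\sigma|\mc C_s(Q_{K_*}\varphi_s)|\,\frac{\mathrm{d}s}{s^2}\lesssim w^{-k}\int_1^\sigma\frac s{L^2}\,\frac{\mathrm{d}s}{s^2}\lesssim\frac{\log L}{L^2}\,w^{-k}.
\]
Now let $f=\varphi_{s,K}$, so that $\Pi_Kf=f$, and $f=\Os(K^{-1})$ by \eqref{eq:tail}. Abbreviating $P_l=P_l(\cos\theta)$, we have
\[
\mc C_s(f)=\sum_lg_l(s)\,\big(\Pi_L(P_lf)-f\,\Pi_LP_l\big).
\]
A product of spherical harmonics of degrees $l$ and $l'$ only contains degrees between $|l-l'|$ and $l+l'$. If $l\leq L-K$, both terms in the bracket therefore equal $P_lf$. If $l>L+K$, both vanish. For the remaining $2K$ values of $l$ we have $l>L/2$, and the bracket is bounded by $2\tn f_k\,w^{-k}$ because $P_l$ has $0$-cost $1$. With \eqref{eq:gl} we get
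\[
\int_1^\sigma|\mc C_s(\varphi_{s,K})|\,\frac{\mathrm{d}s}{s^2}\lesssim\frac{w^{-k}}K\sum_{L-K<l\leq L+K}c_l\lesssim\frac{w^{1-k}}{L^2}.
\]
There are $\mc O(\log L)$ values of $K$, so \eqref{eq:step4} follows.

\medskip
Finally, write
\[
\psi_L-\psi=(\psi_L-\Pi_L\psi)-Q_L(\psi-\Theta)-Q_L\Theta .
\]
Since $k$ is arbitrary, \eqref{eq:super}, \eqref{eq:para} and \eqref{eq:step4} together give \eqref{eq:expansion}. \qed

\subsection{Proof of Theorem \ref{th:contact}}\label{sec:proofcontact}

We have $|\psi|\lesssim w^{-k}$ for all $k$, and $|\eta_L(y_b,y_b')|\lesssim w/L$. Squaring the expansion \eqref{eq:expansion} therefore gives, for every $k$ and at every point,
\begin{equation}\label{eq:square}
\psi_L^2=\psi^2\Big(1+2\sum_b\mu_b\kappa_b\,\eta_L(y_b,y_b')\Big)+\mc O\Big(\frac{\log^3L}{L^2}\,w^{-k}\Big).
\end{equation}

(i) Put $x_i=x_j=y$ in \eqref{eq:square} and integrate over the other particles. By \eqref{eq:eta1}, the bond between $i$ and $j$ contributes $q_iq_j|y|\rho_{ij}(y)\big((L+1)^{-1}+\mc O(L^{-3})\big)$. If a bond contains a third particle, we bound $\psi^2$ by a negative power of $w$ and integrate first over the direction of that particle. By \eqref{eq:eta2} and the Cauchy--Schwarz inequality, this bond contributes $\mc O(L^{-2}\jp y^{-k})$. The remaining bonds join $i$ or $j$ to a nucleus, and they contribute multiples of $\rho_{ij}(y)\,\eta_L(y,a_\nu)$. This function vanishes if $a_\nu=0$. In general its $L_1$-norm is $\mc O(L^{-2})$, again by \eqref{eq:eta2}.

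(ii) Put $x_i=a_\nu$ in \eqref{eq:square} and integrate over the other particles. Bonds containing another particle contribute $\mc O(L^{-2})$ as before. The bond between $i$ and $\nu$ contributes $2q_iZ_\nu\,\eta_L(a_\nu,a_\nu)\,\rho_i(a_\nu)$, which gives the stated term by \eqref{eq:eta1}. For $\nu'\neq\nu$ the points $a_\nu$ and $a_{\nu'}$ are fixed and distinct, so $\eta_L(a_\nu,a_{\nu'})=\mc O(L^{-2})$, as noted after Theorem~\ref{th:main}. \qed

\appendix

\section{Proofs of the technical lemmas}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $h_t(y)=(2\pi t)^{-3/2}e^{-|y|^2/(2t)}$. Then $e^tS_t$ is convolution with $h_t$ in each particle variable. On a network it replaces each $F_i$ by the field $h_t*F_i$. Peetre's inequality $\jp y\leq\sqrt2\,\jp z\jp{y-z}$ gives, for either sign,
\begin{equation}\label{eq:peetre}
|\partial^\alpha h_t(y-z)|\,\jp z^{\pm k}\lesssim t^{-|\alpha|/2}(1+t)^{k/2}\,\jp y^{\pm k}\,h_{2t}(y-z).
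\end{equation}
In each estimate below, the powers of $1+t$ are absorbed by passing from $e^{-t}$ to $e^{-t/2}$.

\smallskip
\textit{Proof of \eqref{eq:sm1}.} The tensor $\nabla^n(h_t*F)$ of all derivatives of order $n$ is a field with values in $\mc H\otimes(\R^3)^{\otimes n}$. By \eqref{eq:peetre}, $\|\nabla^n(h_t*F)\|_{(k)}\lesssim t^{-n/2}(1+t)^{k/2}\|F\|_{(k)}$. A particular derivative is selected by a unit vector included in $v$.

\smallskip
\textit{Proof of \eqref{eq:sm3}.} The map $\Psi_t(y)=h_t(y-\cdot)\jp\cdot^{-k}\in L_2(\R^3)$ is a field, and by \eqref{eq:peetre} we have $\|\Psi_t\|_{(k)}\lesssim t^{-3/4}(1+t)^{k/2}$. Taking $\mc H_{0i}=L_2(\R^3)$ for all $i$, so that $\mc H_0=L_2$, we have
\[
e^tS_tf(x)=[w^kf,\Psi_t(x_1),\ldots,\Psi_t(x_N)].
\]

\smallskip
\textit{Proof of \eqref{eq:sm4}.} By \eqref{eq:peetre}, pointwise
\[
|w^kS_tVf|\lesssim(1+t)^{kN/2}e^{-t}\,e^{-2tT}\big(|V|\,w^k|f|\big).
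\]
By Hardy's inequality, $|V|e^{-2tT}$ has norm $\mc O(t^{-1/2})$ on $L_2$, and so does its adjoint.

\smallskip
\textit{Proof of \eqref{eq:sm2}.} Let $f$ be a network of $k$-cost at most $1$. First suppose that $b$ joins the particles $i$ and $j$. Their two fields become $h_t*(\Phi_s\otimes F)$ with $F=F_i$ and $F=F_j$. By \eqref{eq:peetre},
\begin{align*}
|h_t*(\Phi_s\otimes F)(y)|^2&=\iint h_t(y-z)\,h_t(y-z')\,e^{-s^2|z-z'|^2}\jp{F(z),F(z')}\dx z\dx z'\\
&\lesssim(1+t)^k\jp y^{-2k}\,\|F\|_{(k)}^2\iint h_{2t}(z)\,h_{2t}(z')\,e^{-s^2|z-z'|^2}\dx z\dx z'.
\end{align*}
The last integral equals $(1+8s^2t)^{-3/2}$. Each of the two fields thus gains the factor $(1+8s^2t)^{-3/4}$, as required.

Now suppose that $b$ joins particle $i$ to a nucleus at $a$. If $s^2t\leq1$, the claim follows from \eqref{eq:sm1} and Lemma~\ref{lem:algebra} (i). Otherwise write
\[
e^tS_t(G_s^bf)=\int_{\R^3}e^{-s^2|z-a|^2}f_z\dx z,\qquad f_z(x)=h_t(x_i-z)\,[v,\tilde F_1(x_1),\ldots,\tilde F_N(x_N)].
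\]
Here $\tilde F_j=h_t*F_j$ for $j\neq i$, while $\tilde F_i$ is the constant $F_i(z)$. A constant is a field for the trivial representation, and $|F_i(z)|\leq\jp z^{-k}\|F_i\|_{(k)}$. Moreover,
\[
h_t(x_i-z)=\jp{\Psi_{t/2}(x_i),v_z},\qquad v_z=\jp\cdot^kh_{t/2}(\cdot-z),\qquad|v_z|\lesssim\jp z^k\,t^{-3/4}(1+t)^{k/2}.
\]
Hence $f_z$ is a network of $k$-cost $\mc O\big(t^{-3/2}(1+t)^{k(N+1)/2}\big)$, uniformly in $z$. Integration over $z$ contributes the factor $\pi^{3/2}s^{-3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L2}]
Since $\jp x\leq w(x)\leq\jp x^N$, we may use powers of $\jp x$ as weights.

\smallskip
\textit{A weighted estimate.} We use the method of \citet{agmon1982}. Let $|\lambda-E|\leq\vartheta/2$, and let $\mc F$ be the spectral projection of $H$ on $\mathfrak h$ for $(-\infty,E+3\vartheta/4]$. In the sense of forms on $\mathfrak h$ we have $H-\lambda\geq\vartheta/4-C\mc F$. As $\mc F$ has finite rank, $\|\mc F\,1_{\{|x|>r_0\}}\|\to0$ for $r_0\to\infty$. Hardy's inequality also gives $H-\lambda\geq T/2-C$. A convex combination of the two lower bounds yields $c,C,r_0>0$ with
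\begin{equation}\label{eq:garding}
\jp{v,(H-\lambda)v}\geq c\,\|v\|_{H^1}^2-C\,\|1_{\{|x|\leq r_0\}}v\|_2^2,\qquad v\in\mathfrak h\cap H^1 .
\end{equation}
Let $\Pi$ be $\Pi_L$ or the identity. Suppose that $u\in\Pi\mathfrak h\cap H^2$ satisfies $\Pi(H-\lambda)u=\Pi(Vf+g)$, with $f\in H^1$ and $g\in L_2$. We claim that
\begin{equation}\label{eq:agmon}
\|\jp x^ku\|_{H^1}\lesssim\|u\|_2+\|\jp x^kf\|_2+\|\jp x^kg\|_2 .
\end{equation}
Multiplication by $\zeta=\min(\jp x,n)^k$ preserves $\Pi\mathfrak h\cap H^1$. Testing the equation with $\zeta^2u$ gives
\[
\jp{\zeta u,(H-\lambda)\zeta u}=\tfrac12\|u\nabla\zeta\|_2^2+\jp{V\zeta u,\zeta f}+\jp{\zeta u,\zeta g}.
\]
Since $|\nabla\zeta|\leq k\zeta/\jp x$, the first term on the right is at most $\frac c2\|\zeta u\|_2^2+C\|u\|_2^2$, uniformly in $n$. The other two are at most $C\|\zeta u\|_{H^1}(\|\zeta f\|_2+\|\zeta g\|_2)$. Now \eqref{eq:garding} and $n\to\infty$ give \eqref{eq:agmon}.

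In particular, $\|\jp x^k\phi\|_{H^1}\lesssim1$ if $\phi$ is $\psi_L$ or a normalized eigenfunction for $E$. By Hardy's inequality, also $\|\jp x^kV\phi\|_2\lesssim1$.

\smallskip
\textit{The tail.} We have $\|Q_Lv\|_2\leq L^{-2}\sum_i\|\Lambda_iv\|_2$, and $\jp x^k$ commutes with $Q_L$ and $\Lambda_i$. Further, $\jp x^kR\jp x^{-k}$ is bounded from $L_2$ to $H^2$ for every $k$. Hence
\begin{equation}\label{eq:L2tail}
\|\jp x^kQ_LRf\|_2\lesssim L^{-2}\,\|\jp x^{k+2}f\|_2 .
\end{equation}
Every normalized eigenfunction $\phi$ for $E$ satisfies $\phi=R(E+1-V)\phi$, and therefore $\|\jp x^kQ_L\phi\|_2\lesssim L^{-2}$.

\smallskip
\textit{The error.} The Ritz equation can be written as $(H-E_L)\psi_L=Q_LV\psi_L$. The reduced resolvent $(H-E_L)^{-1}(1-\mc E)$ is bounded from $\mathfrak h$ to $H^2$ uniformly in $L$. By duality and \eqref{eq:L2tail},
\[
\|(1-\mc E)\psi_L\|_2\lesssim\|RQ_LV\psi_L\|_2\lesssim L^{-2}.
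\]
Thus $\psi$ is well defined for large $L$, and $\|\psi_L-\psi\|_2\lesssim L^{-2}$. Taking the inner product of the Ritz equation with $\psi$ gives
\[
(E-E_L)\jp{\psi,\psi_L}=\jp{Q_L\psi,V\psi_L}=\mc O(L^{-2}),
\]
which bounds $E_L-E$. Finally, $u=\psi_L-\Pi_L\psi=\Pi_L(\psi_L-\psi)$ satisfies $\|u\|_2\lesssim L^{-2}$ and
\[
\Pi_L(H-E_L)u=\Pi_L\big(VQ_L\psi+(E_L-E)\psi\big).
\]
So \eqref{eq:agmon} gives $\|\jp x^ku\|_2\lesssim L^{-2}$.
\end{proof}

\end{document}
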